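\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cM}{{\cal M}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\bV}{{\mathbb V}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\da}{{\dot\alpha}}
\newcommand{\db}{{\dot\beta}}
\newcommand{\tl}{\tilde\lambda}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\str}{str}
\newcommand{\head}[1]{\medskip\noindent{\it #1}}

\begin{document}
\begin{center}
{\Large\bf Nonlinear Action for ${\cal N}=2$ Conformal Higher Spins\\[4pt]
in Harmonic Superspace}
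\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\begin{abstract}
\noindent The hypermultiplet is known to couple consistently to an infinite tower of
${\cal N}=2$, $4D$ superconformal higher-spin gauge superfields, but the action of the tower
itself has been known only at the linearized level. We construct it to all orders in the analytic
prepotentials. Every vertex is given explicitly and is local in space-time, and the action is
invariant under the full non-Abelian gauge algebra. Its quadratic part is the sum of the
super-Weyl actions of all integer spins ${\bf s}$, with the coefficients
$\frac{1}{2s-1}\binom{2s-2}{s-1}$. Plane waves with nonzero Weyl tensor solve the complete field
equations, so the higher-spin multiplets have a gauge-invariant quadratic action on backgrounds
that are not conformally flat.
\end{abstract}

\section{Supersymmetry and conformal higher spins}

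Conformal higher-spin gravity is one of the few higher-spin theories with an action that is local
at each order in the fields. Its free limit was found by Fradkin and Tseytlin \cite{FT}, and its
cubic vertices, including the ${\cal N}=1$ superconformal ones, by Fradkin and Linetsky \cite{FL}.
The complete bosonic theory is due to Tseytlin \cite{Ts} and Segal \cite{Segal}, see also
\cite{BJM,BGS}. It can be defined as the logarithmically divergent part of the effective action of
a scalar in a higher-spin background. The ${\cal N}=1$ version of this construction was set up in
\cite{KPR}, and its quadratic terms were evaluated in \cite{KLP}.

For ${\cal N}=2$, the free superconformal higher-spin actions and the hypermultiplet supercurrents
were obtained by Kuzenko and Raptakis \cite{KR21}. In harmonic superspace \cite{GIKOS,GIOS},
Buchbinder, Ivanov and Zaigraev \cite{BIZ} introduced analytic prepotentials for all integer spins
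and coupled the whole tower to the hypermultiplet, with gauge invariance to all orders. A
projective-superspace treatment was given in \cite{KR24}. In these couplings the gauge superfields
are external. The review \cite{Iv} lists their linearized, induced and fully nonlinear actions as
open problems. The first was recently solved by Ivanov and Zaigraev \cite{IZ}. They also showed that
the linearized gauge invariance holds only on Weyl-flat superbackgrounds, unless the gauge
transformations or the harmonic zero-curvature equations are modified.

The idea of inducing a nonlinear ${\cal N}=2$ theory from the hypermultiplet was put forward in
\cite{KR21,BIZ,KR24,BIZ25}. To our knowledge it has not been carried out, even at quadratic order.
One difficulty is that the off-shell hypermultiplet has infinitely many auxiliary fields, and its
kinetic operator contains harmonic derivatives of unbounded order. We eliminate the auxiliary
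fields exactly, so that no harmonic distributions arise. The results are the following.

\begin{itemize}
\item[{\bf A.}] The action \eqref{action} is local in $x$ at each order in the prepotentials. It is
invariant under the non-Abelian gauge transformations \eqref{gauge} and under the rigid
${\cal N}=2$ superconformal algebra. All its vertices are given by \eqref{Vseries}, \eqref{loop}
and \eqref{feyn}.
\item[{\bf B.}] Its quadratic part is the sum \eqref{free} of the super-Weyl actions of all spins
${\bf s}\geq1$, each with a nonzero coefficient.
\item[{\bf C.}] Its field equations have exact plane-wave solutions \eqref{wave} with nonzero Weyl
tensor. The quadratic action around them is gauge invariant to all orders in the curvature.
\end{itemize}

\section{Harmonic superspace and hypermultiplet couplings}

We work in the analytic superspace $\zeta=(x^{\alpha\da},\theta^{+\alpha},\bar\theta^{+\da},u^\pm_i)$.
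All $\epsilon$ symbols have $\epsilon^{12}=\epsilon_{12}=1$. The harmonics obey
$u^+_iu^-_j-u^+_ju^-_i=\epsilon_{ij}$, $\int du\,1=1$ and $\int du\,u^+_iu^-_j=\frac12\epsilon_{ij}$.
We put
\be
P_{\alpha\da}=-4i\partial_{\alpha\da}\,,\quad P^2=\det P_{\alpha\da}\,,\quad
\Theta=\theta^{+1}\theta^{+2}\bar\theta^{+\dot1}\bar\theta^{+\dot2}\,,\quad \int d^4\theta^+\,\Theta=1\,,
\ee
and $d\zeta^{(-4)}=d^4x\,du\,d^4\theta^+$. The exponentials $e_p(x)$ satisfy $Pe_p=p\,e_p$, and the
momentum measure $dk$ is normalized by $\int d^4x\,e_k=\delta(k)$. The flat harmonic derivative is
\be
\cD^{++}=\partial^{++}+A_0\,,\qquad A_0=\theta^{+\alpha}\bar\theta^{+\da}P_{\alpha\da}\,,\qquad
A_0^2=-2\,\Theta P^2\,.
\ee

After all derivatives are moved onto $q^+$, the coupling of \cite{BIZ,Iv} becomes
\be
S_{hyp}=-\int d\zeta^{(-4)}\,\tilde q^+\nabla q^+\,,\qquad \nabla=\cD^{++}+\cH\,,\qquad
\cH=\sum_{s\geq1}\kappa_s\,\hat\cH^{++}_{(s)}\,. \label{hyp}
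\ee
Here $\hat\cH^{++}_{(s)}=h^{++M_1\ldots M_{s-1}}\partial_{M_{s-1}}\cdots\partial_{M_1}+\ldots$ has
order $s-1$ in the derivatives $\partial_M=(\partial_{\alpha\da},\,\partial/\partial\theta^{+\alpha},\,
\partial/\partial\bar\theta^{+\da},\,\partial^{--})$, and its coefficients are the analytic
prepotentials. The $U(1)$ generator that accompanies the odd spins acts on $q^+$ as a number and is
absorbed into them. Linear transformations of $q^+$ and $\tilde q^+$ are compensated in \eqref{hyp} by
\be
\delta\cH=\nabla\,\cU-\cU'\,\nabla\,, \label{gauge}
\ee
where $\cU$, $\cU'$ are neutral analytic differential operators. The non-Abelian law
$\delta\cH=[\cD^{++}+\cH,\cU]$ of \cite{BIZ,Iv} is the case $\cU'=\cU$.

No special form of $\cH$ will be needed. It can be any formal power series in the couplings, without
constant term, whose coefficients are finite-order analytic differential operators of charge $+2$.
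Prepotentials and gauge parameters are smooth and, unless stated otherwise, have compact support
in $x$. All identities below hold order by order in the couplings.

\section{Elimination of auxiliary fields}

The operator $\partial^{++}$ maps analytic superfields of charge $+1$ to those of charge $+3$.
A component of $q^+$ of degree $d$ in $\theta^+,\bar\theta^+$ has harmonic charge $1-d$. So, by the
harmonic expansion, $\partial^{++}$ has a kernel for $d=0,1$ and a cokernel for $d=3,4$. The kernel
$\cZ$ and a complement $\cC$ to the image consist of the superfields
\begin{align}
\cZ:\quad&\varphi=f^i(x)u^+_i+\theta^{+\alpha}\psi_\alpha(x)+\bar\theta^{+\da}\chi_\da(x)\,,\\
\cC:\quad&\gamma=\Theta\,g^i(x)u^-_i+\bar\theta^{+\dot1}\bar\theta^{+\dot2}\theta^{+\alpha}g_\alpha(x)
+\theta^{+1}\theta^{+2}\bar\theta^{+\da}g_\da(x)\,.
\end{align}
Each has $(2|4)$ components. They are dual under
$\langle\varphi,\gamma\rangle=\int du\,d^4\theta^+\,\varphi\gamma$. Let $\cY$ be the space of all the
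remaining, auxiliary, terms in the expansion of $q^+$. It is orthogonal to $\cC$.

Denote by $\rho$ the projector onto $\cZ$ along $\cY$, and by $\pi$ the projector onto $\cC$ along
$\partial^{++}\cY$. Let $R$ be the inverse of $\partial^{++}:\cY\to\partial^{++}\cY$, extended by zero
on $\cC$:
\be
\partial^{++}R=1-\pi\,,\qquad R\pi=0\,,\qquad \rho R=0\,.
\ee
In an orthonormal harmonic basis $R$ divides by numbers of modulus at least one, so it preserves
smoothness. It acts neither on $x$ nor on the Grassmann coordinates.

With $A=A_0+\cH$ we define
\be
I=(1+RA)^{-1}\big|_{\cZ}\,,\qquad \Pi=\pi(1+AR)^{-1}\,,\qquad \bK=\pi A I:\ \cZ\to\cC\,.
\ee
A subscript $0$ will denote the value at $\cH=0$. Since $A_0$ raises the Grassmann degree by two,
$(RA_0)^3=0$, and each order in $\cH$ contains finitely many terms. Hence, at each order, $\bK$ is a
$(2|4)\times(2|4)$ matrix of {\bf differential} operators in $x$. We have
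\be
\nabla I=\bK\,,\qquad 1-\Pi=\nabla R\,(1+AR)^{-1}\,,\qquad \Pi\nabla=\bK\rho\,. \label{ids}
\ee
The first identity follows by applying $\partial^{++}$ to $I\varphi=\varphi-RAI\varphi$. The second
follows from $\nabla R+\pi=1+AR$. The same relation gives $\Pi\nabla R=\pi-\Pi\pi=0$. So $\Pi\nabla$
annihilates $\cY$, and $\Pi\nabla\varphi=\Pi\nabla I\varphi=\bK\varphi$, which is the third identity.

Thus $q^+=I\varphi$ solves the auxiliary field equations and turns \eqref{hyp} into
$-\int d^4x\,\langle\tilde\varphi,\bK\varphi\rangle$. In other words, $\bK$ is a Schur complement of
$\nabla$. Put $G=R(1+A_0R)^{-1}$, so that $I=(1+G\cH)^{-1}I_0$. Then $\bK=\Pi_0\nabla I$ yields
\be
\bK=\bK_0+\bV\,,\qquad \bV=\sum_{n\geq1}(-1)^{n-1}\,\Pi_0\,\cH\,(G\cH)^{n-1}I_0\,. \label{Vseries}
\ee

\head{Example: the free hypermultiplet.} Here $I_0\varphi=\varphi-A_0f^iu^-_i$, and $\bK_0\varphi$ has
the components
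\be
g^i=2P^2f^i\,,\qquad g_\alpha=P_{\alpha\da}\epsilon^{\da\db}\chi_\db\,,\qquad
g_\da=-P_{\alpha\da}\epsilon^{\alpha\beta}\psi_\beta\,.
\ee
Therefore $\bK_0^{-1}=\bN(P)/P^2$, where
\be
\bN(p)\gamma=\tfrac12g^iu^+_i+\theta^{+\alpha}p_{\alpha\db}\epsilon^{\db\da}g_\da
-\bar\theta^{+\da}p_{\beta\da}\epsilon^{\beta\alpha}g_\alpha\,. \label{num}
\ee

\head{Gauge transformations.} Vary $\nabla I=\bK$ and apply $\Pi$. Since $\delta I$ takes values in
$\cY$, we get $\delta\bK=\Pi\,\delta\cH\,I$. For the variation \eqref{gauge}, the identities
\eqref{ids} then give
\be
\delta\bK=\bK\,{\mathbb U}-{\mathbb U}'\,\bK\,,\qquad {\mathbb U}=\rho\,\cU I\,,\qquad
{\mathbb U}'=\Pi\,\cU'\big|_{\cC}\,. \label{Kgauge}
\ee
The parameters ${\mathbb U},{\mathbb U}'$ depend on the prepotentials, but they are again matrix
differential operators in $x$.

\head{Every $\bV$ occurs.} The components of $\varphi$ are recovered from $q^+=I_0\varphi$ by
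evaluating $\epsilon^{ij}(u^-_j-u^+_j\partial^{--})q^+$, $\partial q^+/\partial\theta^{+\alpha}$ and
$\partial q^+/\partial\bar\theta^{+\da}$ at $\theta^+=\bar\theta^+=0$. These are analytic differential
operators. Composing them with any given matrix differential operator $\bV:\cZ\to\cC$, we obtain an
$\cH$ with $\cH I_0=\bV$. Since $G$ vanishes on $\cC$, the series \eqref{Vseries} for this $\cH$ stops
at its first term and equals $\bV$.

\section{Fully nonlinear action}

\head{The residue.} Consider formal symbols $a(x,p)=\sum_{m\leq m_0}a_m(x,p)$. Each $a_m$ is a
supermatrix, homogeneous of degree $m$ in $p$, and equal to a polynomial in $p$ divided by a power of
$p^2$. The operator product is $ab=\sum_\mu\frac{1}{\mu!}(\partial_p^\mu a)(P^\mu b)$, where $\mu$ is
a multi-index. The noncommutative residue \cite{Wod} is
\be
\Res a=\int d^4x\,\str\res a\,,\qquad \res a=\int_{SU(2)}dp\;a_{-4}(x,p)\,.
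\ee
The normalized average over $p_{\alpha\da}\in SU(2)$ is the average over the Wick-rotated unit sphere.
So $\res$ is invariant under complex Lorentz transformations, and $\res(\partial_pa)=0$ by Stokes'
theorem. In particular, $\res$ is invariant under shifts of $p$. We need two further properties:
\begin{itemize}
\item[(i)] $\Res(ab)=\Res(ba)$ if one factor has compact support. Indeed, integration by parts in $x$
and $p$ turns $(\partial_p^\mu a)(P^\mu b)$ into $(P^\mu a)(\partial^\mu_pb)$, and $\str$ is cyclic.
\item[(ii)] $\res$ vanishes on differential operators. It also vanishes on $N(p)/(p+k)^2$ for every
polynomial $N$, because after a shift of $p$ no term of degree $-4$ is present.
\end{itemize}

\head{The action.} We define
\be
\boxed{\;S[\cH]=\Res\ln\big(1+\bK_0^{-1}\bV\big)
=\sum_{n\geq2}\frac{(-1)^{n+1}}{n}\,\Res\big(\bK_0^{-1}\bV\big)^n\;} \label{action}
\ee
with $\bV$ given by \eqref{Vseries}. The term $n=1$ is absent by (ii). This is a residue determinant
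in the sense of \cite{Scott}. Up to a constant factor, it is the coefficient of the logarithmic
divergence of the loop of the physical hypermultiplet fields. If $S_{hyp}$ is real, then $\bK$ and
$\bK_0$ are Hermitian. Since $\Res a^\dagger=\overline{\Res a}$, property (i) shows that $S$ is then
real. Below we treat the prepotentials as complex, and reality can be imposed at the end.

\head{Gauge invariance.} By (i), any variation of \eqref{action} is
\be
\delta S=\Res\big(\delta\bK\,\bK^{-1}\big)\,,\qquad
\bK^{-1}=\sum_{n\geq0}(-\bK_0^{-1}\bV)^n\,\bK_0^{-1}\,. \label{var}
\ee
Inserting \eqref{Kgauge} and using (i) and (ii), we find
\be
\delta S=\Res{\mathbb U}-\Res{\mathbb U}'=0
\ee
to all orders in the prepotentials.

\head{Field equations.} Writing $\delta\bK=\sum_\mu\varepsilon_\mu(x)P^\mu$ in \eqref{var}, we obtain
\be
\res\big(P^\mu\,\bK^{-1}\big)=0\qquad\text{for all }\mu \text{ and all } x\,. \label{eom}
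\ee
These equations are sufficient for stationarity. They are also necessary, since the map
$\delta\cH\mapsto\delta\bK$ is onto at lowest order, and hence at all orders. By (ii), $\cH=0$ is a
solution.

\head{Superconformal invariance.} The superconformal generators are analytic differential operators
with $\cD^{++}\cU=\cU'\cD^{++}$ \cite{GIOS,BIZ}, but they do not have compact support. Let $c(x)$ have
compact support and equal $1$ near the support of $\cH$. The gauge transformation with the parameters
$c\,\cU$, $c\,\cU'$ is
\be
\delta\cH=(\cH\,\cU-\cU'\cH)+[\cD^{++},c]\,\cU\,.
\ee
The last term is supported where $\cH=0$ and \eqref{eom} holds, so it does not contribute to
$\delta S$. Hence $S$ is invariant under the rigid transformation $\delta\cH=\cH\,\cU-\cU'\cH$. The
argument also covers all products of superconformal generators.

\head{The vertices.} Write $\bV=\int dk\,e_k\,\bV(k,P)$ and $r_l=k_1+\ldots+k_l$. Then
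\begin{align}
&\Res(\bK_0^{-1}\bV)^n=\int dk_1\cdots dk_n\,\delta(r_n)\,
\res\frac{N(p)}{\prod_{l=1}^n(p+r_l)^2}\,,\label{loop}\\
&N(p)=\str\big[\bN(p+r_n)\bV(k_n,p+r_{n-1})\cdots\bN(p+r_1)\bV(k_1,p)\big]\,.\nonumber
\end{align}
Introduce Feynman parameters, with $d\alpha=\delta(1-\sum\alpha_l)\prod d\alpha_l$,
$r=\sum\alpha_lr_l$ and $M^2=\sum\alpha_lr_l^2-r^2$. After the shift $p\to p-r$ the fraction becomes
\be
\int d\alpha\sum_{t\geq0}\frac{(n+t-1)!}{t!}\,\frac{(-M^2)^t\,N(p-r)}{(p^2)^{n+t}}\,.\nonumber
\ee
A homogeneous polynomial $N$ of degree $2m$ has the sphere average $\triangle^mN/(m!\,(m+1)!)$, where
$\triangle=\det(\partial/\partial p)$. The terms of degree $-4$ have $t=m-n+2$, so
\be
\res\frac{N(p)}{\prod_l(p+r_l)^2}=\int d\alpha\sum_{m\geq n-2}
\frac{(-M^2)^{m-n+2}}{m!\,(m-n+2)!}\,(\triangle^mN)(-r)\,. \label{feyn}
\ee
The sum is finite, and the result is a polynomial in the external momenta. Every vertex with given
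external spins thus has finitely many space-time derivatives. This completes the proof of {\bf A}.

\section{Super-Weyl tensors}

By \eqref{action}, the part of $S$ quadratic in $\cH$ is
\be
S_2=-\tfrac12\Res\big(\bK_0^{-1}\bV_1\big)^2\,,\qquad \bV_1=\Pi_0\cH I_0\,.
\ee
We now bring it to a manifestly supersymmetric form, using on-shell superspace variables of the kind
introduced by Nair \cite{Nair}.

\head{Plane waves of the hypermultiplet.} Let $p_{\alpha\da}=\lambda_\alpha\tl_\da$ with independent
complex spinors. Let $\eta^i$ be anticommuting and $\eta^\pm=\eta^iu^\pm_i$, so that
$\eta^+\eta^-=\eta^1\eta^2$. The Grassmann-odd superfield
\be
\phi=(\eta^++\bar\theta^+\tl)\,e^{(\theta^+\lambda)\eta^-}e_p=I_0(\varphi\,e_p)\,,\qquad
\varphi=\eta^++\bar\theta^+\tl-(\theta^+\lambda)\,\eta^1\eta^2\,,
\ee
satisfies $\cD^{++}\phi=0$ and
\be
\phi(c\lambda,\tl/c,\eta/c)=\phi(\lambda,\tl,\eta)/c\,. \label{little}
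\ee
The supersymmetry generators
$u^+_i\partial/\partial\theta^{+\alpha}+u^-_i\bar\theta^{+\da}P_{\alpha\da}$ and
$u^+_i\partial/\partial\bar\theta^{+\da}-u^-_i\theta^{+\alpha}P_{\alpha\da}$ act on $\phi$ as
$\lambda_\alpha\epsilon_{ij}\eta^j$ and $\tl_\da\,\partial/\partial\eta^i$.

Let a prime denote the substitution $\lambda\to-\lambda$. Then
\be
\langle\varphi',\gamma\rangle=\tfrac12\epsilon_{ij}\eta^ig^j+\tl_\db\epsilon^{\db\da}g_\da
+\eta^1\eta^2\lambda_\beta\epsilon^{\beta\alpha}g_\alpha\,.\nonumber
\ee
With $\int d^2\eta\,\eta^1\eta^2=1$, comparison with \eqref{num} gives the completeness relation
\be
\bN(\lambda\tl)\,\gamma=-\int d^2\eta\;\varphi\,\langle\varphi',\gamma\rangle\,. \label{compl}
\ee

For two such waves, labelled by $a=1,2$, put
\be
k=\sum_a\lambda_a\tl_a\,,\qquad Q^i_\alpha=\sum_a\lambda_{a\alpha}\eta^i_a\,,\qquad
\bar Q_{\da i}=\sum_a\tl_{a\da}\frac{\partial}{\partial\eta^i_a}\,,
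\ee
and define the form factor
\be
F(1,2)=\int d\zeta^{(-4)}\,\phi_1\,\cH\,\phi_2=\langle\varphi_1,\bV_1(-k,p_2)\,\varphi_2\rangle\,.
\label{FF}
\ee
The two expressions agree because, by \eqref{ids}, $(1-\Pi_0)\cH\phi_2$ lies in the image of
$\cD^{++}$ and drops out of the integral. The first expression shows that $F$ is invariant under the
linearized gauge transformations, and that supersymmetry acts on it through $Q$ and $\bar Q$.

\head{Lorentz harmonics.} Set $\lambda_1=v^+$, $\lambda_2=v^-$, where $(v^+,v^-)\in SU(2)$ is a second
set of harmonics, carrying an undotted spinor index. As $\det(v^+,v^-)=1$, the variables $\tl_a$ and
$\eta_a$ are linear in $k$ and $Q$, with coefficients linear in $v^\pm$, and
$d^2\eta_1d^2\eta_2=d^4Q$. So $F$ becomes a function $\hat F(k,Q;v^+,v^-)$, of zero $v$-charge by
\eqref{little}. We define $\cW$ by
\begin{align}
\hat F&=\int d^4x\,d^4\theta\;E\,\cW(x,\theta,v)\,,\qquad E=e_k(x)\,e^{\theta^\alpha_iQ^i_\alpha}\,,
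\label{Wdef}\\
\cW&=\sum_{j\geq0}\cW_{\alpha(2j)}(x,\theta)\,(v^{+\alpha})^j(v^{-\alpha})^j\,.\nonumber
\end{align}
Here $v^{\pm\alpha}=\epsilon^{\alpha\beta}v^\pm_\beta$, and repeated free indices are symmetrized. The
chiral measure is fixed by $\int d^4\theta\,\theta^4=1$, where
$\theta^4=\int d^4Q\,e^{\theta Q}=\theta^1_1\theta^1_2\theta^2_1\theta^2_2$. In these variables
$\bar Q=k\,\partial/\partial Q$. Hence each $\cW_{\alpha(2j)}$ is a chiral superfield, invariant under
the linearized gauge transformations and local in $x$.

\head{The two-particle cut.} For $k^2\neq0$ and any polynomial $N$,
\be
\res\frac{N(p)}{p^2(p-k)^2}=\int dv\;N(v^-\tl_2)\,. \label{cut}
\ee
To prove this, write $p=mk$ with a $2\times2$ matrix $m$. By (ii), the left side vanishes on the ideal
generated by $p^2$ and $(p-k)^2$, that is, by $\det m$ and ${\rm tr}\,m-1$. The quotient by this ideal
is the space of spherical harmonics on the two-sphere of Hermitian rank-one projectors $m$. The left
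side is invariant under $m\to gmg^{-1}$, $g\in SU(2)$, which is a complex Lorentz transformation fixing
$k$. It also equals $1$ for $N=1$. So it is the average over this sphere. This is the right side of
\eqref{cut}, where $m$ is the projector onto $v^-$.

Apply \eqref{cut} to the case $n=2$ of \eqref{loop}, with $p=p_2$ and $p-k=-p_1$, and insert
\eqref{compl} twice. An operator $\varphi\,\ell(\cdot)$ with odd $\varphi$ and odd $\ell$ has the
supertrace $-\ell(\varphi)$. Therefore
\be
S_2=\tfrac12\int dk\,dv\,d^2\eta_1d^2\eta_2\;F(2',1')\,F(1,2)\,.
\ee
Using \eqref{little} with $c=-1$ for the wave $2'$, we find $F(2',1')=-\hat F(-k,-Q;v^-,-v^+)$.
Parseval's identity then gives
\be
S_2=-\tfrac12\int d^4x\,d^4\theta\,dv\;\cW(x,\theta,v^-,-v^+)\,\cW(x,\theta,v^+,v^-)\,.
\ee
The substitution $(v^+,v^-)\to(v^-,-v^+)$ multiplies the $j$-th harmonic by $(-1)^j$. Different
harmonics are orthogonal. The $v$-integral of the square of the $j$-th one is
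$\cW^{\alpha(2j)}\cW_{\alpha(2j)}$ times
\be
\int dv\,(v^{+1}v^{-1}v^{+2}v^{-2})^j=(-1)^j\frac{(j!)^2}{(2j+1)!}\,.\nonumber
\ee
Thus, for an arbitrary $\cH$,
\be
S_2=-\frac12\sum_{j\geq0}\frac{(j!)^2}{(2j+1)!}\int d^4x\,d^4\theta\;
\cW^{\alpha(2j)}\cW_{\alpha(2j)}\,. \label{S2}
\ee

\section{Spin 1, spin 2 and higher spins}

It remains to identify the $\cW_{\alpha(2j)}$ with the known field strengths.

\head{Supercurrents.} The currents for ${\bf s}=1$ and ${\bf s}=2$ are the isotriplet and the
isosinglet
\be
\cJ^{ij}_1=\eta^i_1\eta^j_2+\eta^j_1\eta^i_2\,,\qquad \cJ_2=\epsilon_{ij}\eta^i_1\eta^j_2\,.
\ee
For any $s=n+2\geq2$, introduce auxiliary variables $t_1,t_2$ and put
\be
w^\alpha=\epsilon^{\alpha\beta}(t_1\lambda_{2\beta}-t_2\lambda_{1\beta})\,,\qquad
\tilde w_\da=\sum_at_a\tl_{a\da}\,,\qquad \xi^i=\sum_at_a\eta^i_a\,.\nonumber
\ee
We define
\be
\cJ_s{}^{\alpha(n)}{}_{\da(n)}=\text{the coefficient of }(t_1t_2)^{n+1}\text{ in }\
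(w^\alpha)^n(\tilde w_\da)^n\,\xi^1\xi^2\,. \label{current}
\ee
The part bilinear in the scalars is $\cJ_2\sum_l(-1)^l\binom nl^2p_1^l\,p_2^{n-l}$, as in the
hypermultiplet supercurrents of \cite{KR21}. The Noether coupling of $\cJ_s$ to an unconstrained
superfield $H_s(x,\theta,\bar\theta)$, taken in the chiral basis and with all indices contracted, has
the form factor
\be
F[H_s]=\int d^4x\,d^4\theta\,d^4\bar\theta\;H_s\,E\,e^{\bar\theta^{\da i}\bar Q_{\da i}}\cJ_s\,.
\label{FH}
\ee
This fixes our normalization of $H_s$.

\head{Completeness.} We claim that for every $\cH$
\be
F=\sum_{s\geq1}F[H_s]\,, \label{dec}
\ee
where the components of $H_s$ are linear in the prepotentials and local in $x$, and that all $H_s$
arise in this way.

Let $\cM$ be the space of polynomials in $\lambda_a,\tl_a,\eta_a$ which obey \eqref{little} for each
$a$. By \eqref{FF}, $F$ is a sum of elements of $\cM$ multiplied by Fourier transforms of the
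coefficients of $\bV_1$. Conversely, a monomial obeying \eqref{little} is a monomial in $p$ times one
of the components $\eta^i$, $\tl_\da$, $\lambda_\alpha\eta^1\eta^2$ of $\varphi$. So every such sum, and
in particular \eqref{FH}, comes from some $\bV_1$. By Section 3 it then comes from some $\cH$.

Now let $GL(2)$ act on the label $a$, with $\tl_a,\eta_a$ as doublets and $\lambda_a$ as the dual
doublet. The invariant bilinears in these variables and their derivatives generate
$\mathfrak{gl}(4|2)$. We use Howe duality \cite{Howe,CLZ}: the polynomial ring is a direct sum of
products of an irreducible $GL(2)$ module and an irreducible $\mathfrak{gl}(4|2)$ module, and each
$GL(2)$ type occurs in at most one summand. The space $\cM$ is the subspace of weight $(1,1)$. This
weight occurs once in the module of highest weight $(1+j,1-j)$, of spin $j$, and in no other. Hence
$\cM=\bigoplus_{j\geq0}\cM_j$, with each $\cM_j$ irreducible.

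Grade by the total degree in $\lambda,\tl$. The generators of positive degree are $k$, $Q$ and
$\bar Q$. By construction $\cJ_{j+1}$ lies in $\cM_j$. It has degree $0$ for $j=0$ and degree $2j-2$ for
$j\geq1$. This is the lowest possible degree, because the $\eta$'s carry at most spin one. So the span
of the components of $\cJ_{j+1}$ is annihilated by the generators of negative degree, and it is
evidently preserved by those of degree zero. By irreducibility and the Poincar\'e--Birkhoff--Witt
theorem, $\cM_j$ is spanned by the elements $k\cdots k\,Q\cdots Q\,\bar Q\cdots\bar Q\,\cJ_{j+1}$. These
are precisely the elements that multiply the components of $H_{j+1}$ and their derivatives in
\eqref{FH}. This proves the claim.

The label $s$ is compatible with the order of the operators in \eqref{hyp}. Indeed, $\phi_1\phi_2$ has
spin zero, and the derivatives $\partial_M$ act on $\phi_2$ as $\lambda_2\tl_2$, $\lambda_2\eta^-_2$,
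$\tl_2\,\partial/\partial\eta^+_2$ and $\eta^-_2\partial/\partial\eta^+_2$, each of spin at most one. So
$\hat\cH^{++}_{(s)}$ contributes only to the $H_{s'}$ with $s'\leq s$.

\head{Field strengths.} The spinor covariant derivative in the chiral basis is
$D^i_\alpha=\partial/\partial\theta^\alpha_i+\bar\theta^{\da i}P_{\alpha\da}$. For $\lambda_1=v^+$,
$\lambda_2=v^-$ we have $w^\alpha\lambda_{a\alpha}=t_a$, whence
\be
\tilde w_\da=w^\alpha k_{\alpha\da}\,,\qquad \xi^i=w^\alpha Q^i_\alpha\,,\qquad
\cJ_1^{ij}=\epsilon^{\alpha\beta}Q^i_\alpha Q^j_\beta\,.\nonumber
\ee
The operator $e^{\bar\theta\bar Q}$ shifts $Q^i_\alpha$ by $k_{\alpha\da}\bar\theta^{\da i}$, and
$D^i_\alpha E=(Q^i_\alpha+k_{\alpha\da}\bar\theta^{\da i})E$. So in \eqref{FH} we can replace the
shifted $Q$ and $k$ by $D$ and $P$ acting on $E$, and then integrate by parts. This produces the
superfields
\be
W=\int d^4\bar\theta\,\epsilon^{\alpha\beta}D^i_\alpha D^j_\beta H_{ij}\,,\qquad
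W_{\alpha(2s-2)}=\int d^4\bar\theta\,D^1_\alpha D^2_\alpha\,(P_{\alpha\da})^{s-2}
H_{\alpha(s-2)}{}^{\da(s-2)} \label{weyl}
\ee
for ${\bf s}=1$ and ${\bf s}\geq2$, respectively. The first is the Maxwell superfield strength in
terms of the Mezincescu prepotential. The others are, up to normalization, the linearized super-Weyl
tensors of \cite{KR21}, eqs.~(3.7) and (3.26).

For $s=1$ we get $\cW=W$. For $j=s-1\geq1$, integration by parts gives the sign $(-1)^{j-1}$, and the
coefficient of $(t_1t_2)^j$ in $(w^\alpha)^{2j}$ is $(-1)^j\binom{2j}{j}(v^{+\alpha})^j(v^{-\alpha})^j$.
So $H_s$ contributes to a single harmonic of $\cW$, namely
$\cW_{\alpha(2j)}=-\binom{2j}{j}W_{\alpha(2j)}$. Substituting this into \eqref{S2}, we obtain {\bf B}:
\be
\boxed{\;S_2=-\frac12\sum_{s\geq1}\frac{1}{2s-1}\binom{2s-2}{s-1}\int d^4x\,d^4\theta\;
W^{\alpha(2s-2)}W_{\alpha(2s-2)}\;} \label{free}
\ee
The terms with $s\geq2$ are the free actions of \cite{KR21}, whose harmonic form was given in
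\cite{IZ}.

\head{Example: the auxiliary scalar of the spin 2 multiplet.} Take $\cH=\Theta\,B(x)\,\partial^{--}$.
Then $\bK_0^{-1}\bV=(2P^2)^{-1}B$ on the two scalars $f^i$, and \eqref{action} directly gives
$S=-\frac14\int d^4x\,B^2$. On the other hand, \eqref{FF} corresponds to
$H_2=\frac12B\,\theta^4\bar\theta^4$, for which
$\int d^4\theta\,W^{\alpha\beta}W_{\alpha\beta}=\frac34B^2$. The coefficient of the $s=2$ term in
\eqref{free} is $-\frac13$, so the two results agree.

\section{Plane-wave backgrounds}

Plane waves are known to escape higher-derivative corrections in gravity and string theory
\cite{Gib,HS}. A scaling argument gives a similar statement here. Write
$(x^{1\dot1},x^{1\dot2},x^{2\dot1},x^{2\dot2})=(\tau,z,\bar z,\sigma)$ and assign the weights
\be
\tau,\ \theta^{+1},\ \bar\theta^{+\dot1},\ u^\pm:\ 0\,;\qquad
z,\ \bar z,\ \theta^{+2},\ \bar\theta^{+\dot2}:\ 1\,;\qquad \sigma:\ 2\,.
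\ee
Derivatives and momenta carry the opposite weights. Then $A_0$, $R$ and $\pi$ have weight zero.

Let the coefficients of $\cH_b$ be smooth in $\tau$ and $u$ and polynomial in $z,\bar z,\sigma$, and let
every term of $\cH_b$ have weight $\leq0$. We show that {\it $\cH_b$ solves the complete field
equations \eqref{eom}}. These equations are local, so compact support is not required.

Weights add under composition. By \eqref{Vseries} and \eqref{var}, all terms of the operator
$\bK_b^{-1}:\cC\to\cZ$ therefore have weight $\leq0$. The Grassmann monomials in $\cC$ have weight
$\leq2$, and those in $\cZ$ have weight $\geq0$. So the matrix elements of $\bK_b^{-1}$ have weight
$\leq2$. The same holds for $P^\mu\bK_b^{-1}$, since $P^\mu$ has weight $\leq0$. The $x$-dependent factor
of each term has weight $\geq0$, so its $p$-dependent factor has weight $\leq2$.

On the other hand, the weight scaling of $p$ is the product of a dilatation and a boost. The functional
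$\res$ is boost invariant and selects degree $-4$. Hence it vanishes on all functions of $p$ whose
weight is not $4$. This proves \eqref{eom}.

\head{Example.} The hypothesis is satisfied by
\be
\cH_b=\theta^{+1}\bar\theta^{+\dot1}\sum_{s\geq2}\kappa_s\,b_s(\tau,z,\bar z)\,(P_{2\dot2})^{s-1}\,,
\label{wave}
\ee
where $b_s$ is a real polynomial in $z,\bar z$ of degree at most $2s-2$, with arbitrary smooth
dependence on $\tau$. The spin 2 term is the vielbein of the metric
\be
ds^2=d\tau\,(d\sigma-\kappa_2b_2\,d\tau)-dz\,d\bar z\,,
\ee
whose Weyl tensor is proportional to $\partial_z^2b_2$ and is in general nonzero.

Now put $\cH=\cH_b+\cH'$, with $\cH'$ of compact support, and consider the action
$\Res\ln(\bK_b^{-1}\bK)$ for $\cH'$. The invariance proof of Section 4 applies with $\bK_b$ in place of
$\bK_0$. The term linear in $\cH'$ vanishes by \eqref{eom}. Consequently the term quadratic in $\cH'$ is
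invariant under
\be
\delta\cH'=(\cD^{++}+\cH_b)\,\cU-\cU'\,(\cD^{++}+\cH_b)
\ee
to all orders in $\cH_b$. This proves {\bf C}. There is no conflict with the obstruction found in
\cite{IZ}, because here the transformation law and the action are allowed to mix different spins. The
need for such mixing in the bosonic theory was pointed out by Grigoriev and Tseytlin \cite{GT}.

\section{Summary and outlook}

The tower of analytic ${\cal N}=2$ higher-spin prepotentials has a nonlinear action, \eqref{action}.
It is invariant under the same gauge algebra as the hypermultiplet coupling, and it reduces to the sum
of the super-Weyl actions in the free limit. It is defined as a formal power series in the couplings,
and we make no claim about convergence. Its vertices are local in space-time, although they involve the
inverse harmonic derivative $R$.

Two further consequences are immediate. First, the restriction of \eqref{action} to first-order
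operators $\cH$ is an all-order invariant of ${\cal N}=2$ conformal supergravity coupled to a vector
multiplet, written in terms of the analytic prepotentials. Second, the proofs of {\bf A} and {\bf C} are
unchanged for several hypermultiplets, which gives theories with matrix-valued higher-spin
prepotentials.

\medskip
\noindent{\bf Open problems}:
\begin{itemize}
\item Which solutions of ${\cal N}=2$ conformal supergravity satisfy \eqref{eom}? We have established
this for plane waves, but not for general Bach-flat backgrounds.
\item Is \eqref{action} the only gauge-invariant completion of \eqref{free}?
\item The half-integer spin multiplets are not contained in \eqref{hyp} and require additional matter
superfields.
\item The nonlinear theory of non-conformal ${\cal N}=2$ higher spins, in flat space or AdS$_4$, remains
open. The action \eqref{action} gives a starting point for introducing compensators.
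\end{itemize}

\end{document}
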